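\documentclass{rspublic}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Brane Inflation and Sharp Bounds on the Tension of Cosmic D-strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{Brane inflation, moduli and cosmic superstrings}
The strings formed after $D3/D7$ inflation cease to be BPS once the moduli are stabilised. We prove that their deficit angle and tension nevertheless obey $\Delta\ge\mu\ge2\pi|n|\xi_*$, where $\xi_*$ is found by minimising an explicit function of the fields. No supersymmetry or axial symmetry is needed, and the moduli are fully dynamical. In D-term inflation $\xi_*$ is fixed by the inflationary energy density and the gauge coupling. For neutral moduli the bound is sharp at large winding number, and we prove Bolognesi's formula for axisymmetric strings with a general potential. Finally, with the moduli sector kept to quadratic order, we show that the tension falls below its BPS value if and only if the modulus is lighter than the Green--Schwarz vector boson.
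\end{abstract}

\section{Introduction}

Cosmic strings are among the few relics of string theory which could be seen in the sky. They form at the end of many models of brane inflation (see e.g. Sarangi \& Tye (2002)), and their observable effects are governed by their tension $\mu$. A limit on $\mu$ therefore tests a model of inflation, provided that the tension can be related to the inflationary parameters.

For a constant Fayet--Iliopoulos term $\xi$ this relation is known. In units with $8\pi G=1$, a string of winding number $n$ has deficit angle $\Delta\ge2\pi|n|\xi$, with equality for BPS strings, see Comtet \& Gibbons (1988) and Dvali et al. (2004). Collinucci et al. (2007) and Davis \& Rajamanoharan (2008) removed the symmetry assumptions by spinor methods. The models they treat have a potential no smaller than a critically coupled quartic with constant $\xi$.

Moduli stabilisation spoils this property. In the model of Brax et al. (2007), reviewed by Davis, Brax \& van de Bruck (2008), $\xi$ depends on the moduli and the vacuum breaks supersymmetry. These authors estimate that $\mu\approx2\pi\xi$ when the moduli hardly move, and expect the motion of the moduli to reduce $\mu$. The size of the reduction matters, because $2\pi\xi$ is too large for the CMB data over most of the parameter space.

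Non-BPS strings are better understood at large $n$ in the Abelian Higgs model. Bolognesi (2005) conjectured that $\mu/n\to2\pi\sqrt{2V(0)}/g$ for every potential $V$, where $g$ is the gauge coupling. This was checked numerically by Bolognesi \& Gudnason (2006) and developed with variational estimates and matched expansions by Dumitrescu \& Gaikwad (2025). Avadanei \& Schlag (2026) have given a rigorous analysis of the quartic potential. These works concern axisymmetric strings without moduli or gravity.

Here we obtain a bound which holds for every $n$, for any non-negative potential, with dynamical moduli and with gravity. We first describe the theories to which it applies and then prove it. Next we show when it is sharp and prove Bolognesi's conjecture, with moduli included. We apply these results to the model of Brax et al. (2007), keeping both of its gauge fields. Lastly we ask whether the tension always lies below $2\pi|n|\xi$, and find that it need not.

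\section{Brane Inflation with Moduli}

At low energy the $D3/D7$ system is a model of D-term hybrid inflation, see Dasgupta et al. (2002). Inflation ends when a charged field $\phi_+=|\phi_+|e^{i\theta}$ condenses. We denote all the other scalars, including the moduli, by $z^I$. The bosonic Lagrangian is
\begin{equation}
{\cal L}=\tfrac12R-K_{i\bar\jmath}D_\mu\Phi^iD^\mu\bar\Phi^{\bar\jmath}-\tfrac14f_{ab}(z,\bar z)F^a_{\mu\nu}F^{b\,\mu\nu}-V ,
\end{equation}
where $\Phi=(\phi_+,z^I)$, the matrix $f_{ab}$ is real and positive, and $V$ is any gauge invariant potential. There may be several $U(1)$ factors, with
\begin{equation}
D\phi_+=d\phi_+-iQ_aA^a\phi_+ ,\qquad Dz^I=dz^I-A^a\eta_a^I(z) .
\end{equation}
The holomorphic Killing vectors $\eta_a^I$ include the shifts of the moduli required by the Green--Schwarz mechanism.

We take the K\"ahler potential to be
\begin{equation}
K=K_0(z,\bar z)+{\cal K}(y),\qquad y=e^{\psi(z,\bar z)}|\phi_+|^2 ,
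\label{K}
\end{equation}
with $\psi$ gauge invariant. The choice ${\cal K}=y$ gives a matter field with an arbitrary moduli dependent normalisation. The choice ${\cal K}=-3\ln(1-y/3)$ with $\psi=K_0/3$ gives the no-scale form. Define
\begin{equation}
s=y\,{\cal K}'(y),\qquad p=y\,\frac{ds}{dy} .
\end{equation}
Positivity of the kinetic term requires $p>0$ for $y>0$, so $s$ is positive except at $\phi_+=0$. For a canonical field $s=p=|\phi_+|^2$, while in the no-scale case $p=s(1+s/3)$.

Writing $\psi_I=\partial\psi/\partial z^I$ and differentiating (\ref{K}) twice, the scalar kinetic term becomes
\begin{equation}
p\left|\frac{D\phi_+}{\phi_+}+\psi_IDz^I\right|^2+G_{I\bar L}Dz^ID\bar z^{\bar L},\qquad G_{I\bar L}=K_{0,I\bar L}+s\,\psi_{I\bar L} .
\end{equation}
The real part of $D\phi_+/\phi_++\psi_IDz^I$ is $\frac12d\ln y=ds/2p$. Its imaginary part is the gauge invariant one-form
\begin{equation}
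{\cal J}=d\theta+{\rm Im}(\psi_Idz^I)-q_aA^a,\qquad q_a=Q_a+{\rm Im}(\psi_I\eta^I_a) .
\label{J}
\end{equation}
The $q_a$ are field dependent charges. They define an effective gauge coupling
\begin{equation}
g^2=(f^{-1})^{ab}q_aq_b ,
\label{g}
\end{equation}
which is the ordinary coupling when there is one $U(1)$, $Q=1$ and the $z^I$ are neutral.

A straight static string is a smooth configuration on the transverse plane $\Sigma$, which may carry any Riemannian metric. At infinity $s$ tends to its value $s_0>0$ in a vacuum with $V=0$, and $\theta$ winds $n$ times. With $B^a$ the magnetic fields, the tension is $\mu=\int_\Sigma\rho$, where
\begin{equation}
\rho=\frac{|\nabla s|^2}{4p}+p|{\cal J}|^2+G_{I\bar L}D_iz^ID_i\bar z^{\bar L}+\tfrac12f_{ab}B^aB^b+V .
\label{rho}
\end{equation}

\section{Cosmic D-strings without Supersymmetry}

Let $\Omega$ be any region of field space on which $V\ge0$ and which contains the vacuum and the values taken by the fields in the string. Typically the moduli in $\Omega$ lie on our side of the barrier against decompactification. Put
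\begin{equation}
\xi_*=\inf_\Omega\left(s+\frac{\sqrt{2V}}{g}\right) .
\label{xistar}
\end{equation}
Evaluating the bracket in the vacuum shows that $\xi_*\le s_0$. We assume that on $\Omega$
\begin{equation}
-K_{0,I\bar L}\le\xi_*\psi_{I\bar L}\le K_{0,I\bar L}
\label{curv}
\end{equation}
as Hermitian matrices. This only restricts symmetry breaking at the scale of the field space curvature. In the no-scale case it reads $\xi_*\le3$.

Our main result is that {\it every string with values in $\Omega$ has $\mu\ge2\pi|n|\xi_*$. If it also solves the Einstein equations and is asymptotically conical, then}
\begin{equation}
\Delta\ge\mu\ge2\pi|n|\,\xi_* .
\label{main}
\end{equation}

The proof is a weighted form of the argument of Bogomol'nyi (1976). Field dependent weights have long been used to construct self-dual models, see Lohe (1981). Here the weight is chosen to fit under a given potential, and it vanishes outside the core of the string.

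The one-form ${\cal J}-d\theta$ is smooth on all of $\Sigma$. Its exterior derivative is
\begin{equation}
\Theta=i\psi_{I\bar L}Dz^I\wedge D\bar z^{\bar L}-q_aF^a .
\end{equation}
Indeed, both sides are gauge invariant, and by (\ref{J}) they agree at any given point in a gauge where the $A^a$ vanish at that point.

We may suppose that $\xi_*>0$. Choose $0<\epsilon<\zeta<\xi_*$ and let
\begin{equation}
h(s)=\min\{\zeta-\epsilon,\ \max(\zeta-s,0)\} .
\end{equation}
Since $h$ is constant near $s=0$, the form $(h(0)-h(s)){\cal J}$ vanishes near the zeros of $\phi_+$ and is locally Lipschitz on $\Sigma$. Take a disc $\cal D$ so large that $s>\zeta$ on and outside its boundary. There $h=0$ and $\oint{\cal J}=2\pi n+\int_{\cal D}\Theta$. Stokes' theorem gives
\begin{equation}
h(0)\Big(2\pi n+\int_{\cal D}\Theta\Big)=\int_{\cal D}\left[-h'\,ds\wedge{\cal J}+(h(0)-h)\Theta\right] ,
\end{equation}
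and therefore
\begin{equation}
2\pi n(\zeta-\epsilon)=\int_{\cal D}\left[-h'\,ds\wedge{\cal J}+h\,q_aF^a-ih\,\psi_{I\bar L}Dz^I\wedge D\bar z^{\bar L}\right] .
\label{identity}
\end{equation}

Each of the three terms is bounded by a different part of (\ref{rho}). For the first, $|h'|\le1$ implies
\begin{equation}
|h'\,ds\wedge{\cal J}|\le|\nabla s|\,|{\cal J}|\le\frac{|\nabla s|^2}{4p}+p|{\cal J}|^2 .
\end{equation}
For the second, (\ref{xistar}) gives $hg\le\sqrt{2V}$. By the Cauchy--Schwarz inequality and (\ref{g}),
\begin{equation}
|h\,q_aB^a|\le hg\sqrt{f_{ab}B^aB^b}\le V+\tfrac12f_{ab}B^aB^b .
\end{equation}
For the third, we have $|s\pm h|\le\xi_*$ wherever $h\ne0$. Then (\ref{curv}) shows that both matrices $G_{I\bar L}\pm h\psi_{I\bar L}$ are non-negative. We diagonalise $G$ and $h\psi$ together and use $|Dz\wedge D\bar z|\le|D_1z|^2+|D_2z|^2$ for each component, obtaining
\begin{equation}
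|h\,\psi_{I\bar L}Dz^I\wedge D\bar z^{\bar L}|\le G_{I\bar L}D_iz^ID_i\bar z^{\bar L} .
\end{equation}
Adding these gives $2\pi|n|(\zeta-\epsilon)\le\mu$. The bound on the tension follows on letting $\epsilon\to0$ and $\zeta\to\xi_*$.

Now let the space-time metric be $e^{2\omega}(-dt^2+dx_3^2)+\gamma_{ij}dx^idx^j$, where $\omega$ and $\gamma_{ij}$ are arbitrary functions on $\Sigma$. The $tt$ Einstein equation gives the Gaussian curvature of $\gamma$ as
\begin{equation}
\kappa=\rho+\nabla^2\omega+|\nabla\omega|^2 .
\end{equation}
By asymptotically conical we mean that on large circles the integrated geodesic curvature tends to $2\pi-\Delta$ and the flux of $\nabla\omega$ tends to zero. As in Comtet \& Gibbons (1988), the Gauss--Bonnet theorem then gives $\Delta=\int\kappa=\mu+\int|\nabla\omega|^2$. This completes the proof of (\ref{main}).

For $V=g^2(s-\xi)^2/2$ with constant $\xi$ one finds $\xi_*=\xi$, and the BPS bound is recovered. If this potential is multiplied by a constant $\beta$, one recovers the familiar $\xi_*=\xi\min(1,\sqrt\beta)$. In general, since a conical exterior has $\Delta<2\pi$, such strings can only exist for $|n|<1/\xi_*$.

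\section{Strings of Large Winding Number}

To see whether $\xi_*$ can be improved we work in flat space, as is appropriate when $\Delta\ll1$. From now on $n>0$, and $\mu_n$ denotes the infimum of the flat space tension at winding number $n$.

An upper bound comes from the flux tube of Bolognesi (2005), with the moduli displaced inside it. Suppose that some generator $u^a$ leaves the $z^I$ fixed and has $u^aQ_a=1$, and put $\hat g^{-2}=f_{ab}u^au^b$. Take any point $(\phi_+,z)=(0,z_c)$ with energy density $V_c>0$ which is joined to the vacuum by a smooth path in $\Omega$. Set
\begin{equation}
B=\hat g(z_c)\sqrt{2V_c},\qquad R^2=2n/B,\qquad A^a=u^a\,n\min(r^2/R^2,1)\,d\theta ,
\end{equation}
where $(r,\theta)$ are polar coordinates. For $r<R$ let the scalars sit at $(0,z_c)$. For $R<r<R+1$ let them follow the path, with $\phi_+\propto e^{in\theta}$, and beyond this let them stay in the vacuum.

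The interior contributes $\pi R^2(B^2/2\hat g^2+V_c)=2\pi R^2V_c$. In the annulus the magnetic fields and the angular covariant derivatives vanish, so $\rho$ is bounded independently of $n$. Hence
\begin{equation}
\mu_n\le2\pi n\,\frac{\sqrt{2V_c}}{\hat g(z_c)}+O(\sqrt n) .
\label{tube}
\end{equation}
For one $U(1)$ and neutral moduli $\hat g=g$. Thus, {\it if the infimum in (\ref{xistar}) is attained at such a point $(0,z_c)$,}
\begin{equation}
2\pi n\xi_*\le\mu_n\le2\pi n\xi_*+O(\sqrt n) ,
\label{sharp}
\end{equation}
{\it and no larger constant can replace $\xi_*$.} No symmetry is imposed on the competing configurations. We shall see that for D-term inflation the infimum does lie at $\phi_+=0$.

For other potentials the flux may prefer to split into many strings. Bolognesi's conjecture then concerns the lowest tension $\mu_n^{\rm ax}$ among axisymmetric configurations,
\begin{equation}
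\phi_+=F(r)e^{in\theta},\qquad z=z(r),\qquad A_\theta=n-\nu(r),
\end{equation}
with $\nu(0)=n$ and $\nu(\infty)=0$. Consider one $U(1)$ with $Q=1$, and neutral moduli ranging over a compact connected region. Assume that $p\ge s$, as in both examples below (\ref{K}). {\it Then for every continuous $V\ge0$ which has a Higgs vacuum and is positive at $\phi_+=0$,}
\begin{equation}
\lim_{n\to\infty}\frac{\mu_n^{\rm ax}}{n}=2\pi\xi_\infty,\qquad\xi_\infty=\min_z\frac{\sqrt{2V(0,z)}}{g(z)} .
\label{bol}
\end{equation}

The tube is axisymmetric, so (\ref{tube}) gives the upper limit. For the lower limit we need only consider configurations with $\mu\le cn$, for a fixed $c$. Fix $0<\epsilon<1$. By continuity and compactness there are $s_1,V_1>0$ such that
\begin{equation}
V\ge V_1\quad\hbox{and}\quad V\ge\tfrac12g^2(1-\epsilon)^2\xi_\infty^2\qquad\hbox{whenever }s\le s_1 .
\label{small}
\end{equation}
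From (\ref{rho}),
\begin{equation}
\rho\ge\frac{\nu'^2}{2g^2r^2}+\frac{s\nu^2}{r^2}+V .
\label{radial}
\end{equation}
Let $R$ now be the first radius at which $\nu=\epsilon n$. For $r<R$ we have $\rho\ge\min(V_1,s_1\epsilon^2n^2/r^2)$, so that
\begin{equation}
\pi\min(V_1R^2,\ s_1\epsilon^2n^2)\le cn .
\end{equation}
For large $n$ this forces $R^2\le cn/\pi V_1$.

At points with $r<R$ and $s>s_1$ it follows that $s\nu^2/r^2\ge\pi V_1s_1\epsilon^2n/c$, which exceeds $g^2\xi_\infty^2/2$ for large $n$. Together with (\ref{small}), this shows that the last two terms of (\ref{radial}) add up to at least $g^2(1-\epsilon)^2\xi_\infty^2/2$ throughout $r<R$. In that region $\rho\ge(1-\epsilon)\xi_\infty|\nu'|/r$, and integration gives $\mu\ge2\pi(1-\epsilon)^2n\xi_\infty$. Since $\epsilon$ is arbitrary, (\ref{bol}) is proved.

\section{A Specific Realisation with Stabilised Moduli}

The model of Brax et al. (2007) has the superpotential
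\begin{equation}
W=W_0+\frac{Ae^{-aT}}{\chi^b}+\lambda\phi\phi_+\phi_-
\end{equation}
and gauge group $U(1)_1\times U(1)_2$, with couplings $g_{1,2}^2\propto1/{\rm Re}\,T$. The first D-term drives inflation and the second uplifts the vacuum. The charges of $\phi_+$ are $Q=(1,0)$. With Green--Schwarz parameters $\delta_{1,2}>0$, the moduli transform with $\eta^T_j=i\delta_j/2$ and $\eta_j^\chi=-i(a\delta_j/2b)\chi$.

As in their string ansatz we set $\phi=\phi_-=0$. We leave $\phi_+$, $T$, $\chi$ and both gauge fields free. The K\"ahler potential is then
\begin{equation}
K=-3\ln\left(Y-\tfrac13|\phi_+|^2\right),\qquad Y=T+\bar T-|\chi|^2 .
\end{equation}
This is of the form (\ref{K}), with $\psi=-\ln Y$ and $s=|\phi_+|^2/(Y-|\phi_+|^2/3)$. The Fayet--Iliopoulos terms and the charges (\ref{J}) are
\begin{equation}
\xi_j=\frac{3\delta_j}{2Y}\Big(1+\frac ab|\chi|^2\Big),\qquad q_1=1-\frac{\xi_1}3,\qquad q_2=-\frac{\xi_2}3 ,
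\end{equation}
and $g^2=g_1^2q_1^2+g_2^2q_2^2$.

The potential is given in equations (4.2)--(4.6) of Brax et al. (2007). Using $Y/(Y-|\phi_+|^2/3)=1+s/3$, it reads
\begin{equation}
V=(1+s/3)^2\,U(T,\chi)+\tfrac12g_1^2(\xi_1-q_1s)^2 ,
\end{equation}
where $U$ is the uplifted moduli potential. At $s=0$ this is the tree level potential during inflation,
\begin{equation}
V_{\rm inf}(T,\chi)=U+\tfrac12g_1^2\xi_1^2 .
\end{equation}

Let the moduli range over a connected region $\Omega_0$ around the Minkowski minimum, compact up to gauge transformations, on which $U\ge0$. Then $\sqrt{2V}$ is at least the length of the vector $(\sqrt{2U},\,g_1\xi_1-g_1q_1s)$. The triangle inequality gives
\begin{equation}
\sqrt{2V}\ge\sqrt{2V_{\rm inf}}-g_1|q_1|s\ge\sqrt{2V_{\rm inf}}-gs .
\end{equation}
The infimum in (\ref{xistar}) is therefore attained at $s=0$. The same argument applies to any potential $U(z)+g^2(z)(\xi(z)-s)^2/2$ with neutral moduli and $U\ge0$. Since $s_0\ll1$, condition (\ref{curv}) holds, and we obtain
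\begin{equation}
\Delta\ge\mu\ge2\pi n\,\min_{\Omega_0}\frac{\sqrt{2V_{\rm inf}}}{g} .
\label{model}
\end{equation}
No expansion in $\xi_1$, in the gravitino mass or in the displacement of the moduli has been made.

This bound is very nearly optimal. The generator $u=(1,-\tau)$, with $\tau=\delta_1/\delta_2$, leaves the moduli fixed. So (\ref{tube}) applies with $\hat g^{-2}=g_1^{-2}+\tau^2g_2^{-2}$. Since $q_1-\tau q_2=1$, Lagrange's identity gives
\begin{equation}
\frac{g^2}{\hat g^2}=1+\left(q_1\sqrt{\frac{V_0}{V_{\rm up}}}-\frac{\sqrt{2V_{\rm up}}}{3g_1}\right)^2 ,
\end{equation}
where $V_0=g_1^2\xi_1^2/2$ and $V_{\rm up}=g_2^2\xi_2^2/2$. The coefficients of $n$ in (\ref{tube}) and (\ref{model}) differ by at most the factor $g/\hat g$ at the minimising point. In the example of Brax et al. (2007), $V_{\rm up}\sim3m_{3/2}^2\sim10^{-4}$ and $V_0\sim10^{-10}$. For $g_1$ of order one the two coefficients then agree to about one part in $10^5$.

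There is a direct consequence for cosmology. Suppose that during inflation the moduli sit at the minimum of $V_{\rm inf}$ in $\Omega_0$, so that $3H^2=\min V_{\rm inf}$. If $g_{\max}$ is the largest value of $g$ in $\Omega_0$, then (\ref{model}) implies
\begin{equation}
G\mu\ge\frac{\sqrt6}{4}\,\frac{H}{g_{\max}} .
\label{hubble}
\end{equation}
At a given value of $H/g_{\max}$, no choice of stabilising potential can take the tension below this level. Equivalently, the tensor-to-scalar ratio $r_T=2H^2/\pi^2A_s$, with scalar amplitude $A_s=2.1\times10^{-9}$, obeys
\begin{equation}
r_T\le\frac{16\,g_{\max}^2(G\mu)^2}{3\pi^2A_s}\approx2.6\times10^{-6}\,g_{\max}^2\left(\frac{G\mu}{10^{-7}}\right)^2 .
\end{equation}

The restriction to $\Omega_0$ cannot be dropped. As ${\rm Re}\,T\to\infty$ at fixed $\chi$, the F-terms vanish exponentially and $\sqrt{2V_{\rm inf}}/\hat g$ falls like $1/{\rm Re}\,T$. By (\ref{tube}), tubes with large $n$ and a nearly decompactified core have arbitrarily small tension per unit winding.

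\section{Do the Moduli Always Lower the Tension?}

A modulus which is free to move can only lower the energy. However, $\xi$ depends on the modulus because the modulus is charged, and so the string also excites the heavy Green--Schwarz vector boson. This costs energy at the same order in the coupling.

The competition can be decided exactly if we keep the moduli sector to quadratic order. We retain one real modulus $\sigma$ of mass $m>0$ and its axionic partner $\vartheta$, take the gauge couplings to be constant and drop Planck suppressed terms. With $C=A^2+\tau A^1-d\vartheta$ and $\tau\ne0$, the energy density is
\begin{align}
\rho={}&|D\phi_+|^2+\frac{(B^1)^2}{2g_1^2}+\frac{(B^2)^2}{2g_2^2}+\frac12v^2|C|^2+\frac12|\nabla\sigma|^2+\frac12m^2\sigma^2\nonumber\\
&+\frac{g_1^2}2\left(\xi+\tau v\sigma-|\phi_+|^2\right)^2 .
\label{quad}
\end{align}
Supersymmetry puts the same constant $v$ in the axion kinetic term and in the D-term. The heavy vector has mass $M=g_2v$. An unbroken vector multiplet would have $m=M$, but the F-terms and the uplifting shift $m$. A neutral modulus corresponds to $M\to\infty$ at fixed $\tau v$. We consider configurations which approach the vacuum exponentially.

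{\it For the energy (\ref{quad}) and every $n\ge1$, the following hold. If $m>M$, every string has $\mu>2\pi n\xi$. If $m=M$, then $\mu_n=2\pi n\xi$. If $m<M$, then}
\begin{equation}
2\pi n\xi\sqrt\beta\le\mu_n<2\pi n\xi,\qquad\beta=\frac{1+g_1^2\tau^2v^2/M^2}{1+g_1^2\tau^2v^2/m^2} ,
\label{tri}
\end{equation}
{\it and $\mu_n/n\to2\pi\xi\sqrt\beta$ as $n\to\infty$.} The middle case is analogous to the BPS axionic strings of Blanco-Pillado et al. (2005).

Write $B=B^1$ and $P=\xi-|\phi_+|^2$, and note that $B^2={\rm curl}\,C-\tau B$. The energy is quadratic in $C$ and $\sigma$, so these can be eliminated for each Fourier mode $k$. The longitudinal part of $C$ is set to zero. With $Z={\rm curl}\,C$, the two minima are
\begin{align}
\min_Z\left[\frac{|B|^2}{g_1^2}+\frac{v^2|Z|^2}{k^2}+\frac{|Z-\tau B|^2}{g_2^2}\right]&=N_M|B|^2 ,\\
\min_\sigma\left[(k^2+m^2)|\sigma|^2+g_1^2|P+\tau v\sigma|^2\right]&=N_m^{-1}|P|^2 ,
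\end{align}
where
\begin{equation}
N_m(k)=\frac1{g_1^2}+\frac{\tau^2v^2}{k^2+m^2}
\end{equation}
and $N_M$ is the same function with $M$ in place of $m$.

Let $\langle\ ,\ \rangle$ be the $L^2$ product and $D_+=D_1+iD_2$. The usual Bogomol'nyi identity is
\begin{equation}
\|D\phi_+\|^2+\langle B,P\rangle=2\pi n\xi+\|D_+\phi_+\|^2 .
\label{bog}
\end{equation}
The tension, minimised over $C$ and $\sigma$, is therefore
\begin{align}
E&=\|D\phi_+\|^2+\tfrac12\langle B,N_MB\rangle+\tfrac12\langle P,N_m^{-1}P\rangle\label{E1}\\
&=2\pi n\xi+\|D_+\phi_+\|^2+\tfrac12\|N_m^{1/2}B-N_m^{-1/2}P\|^2+\tfrac12\langle B,(N_M-N_m)B\rangle .\label{E2}
\end{align}
At every $k$ the difference $N_M-N_m$ has the sign of $m-M$. Also $B\not\equiv0$, because its flux is $2\pi n$. This settles the case $m>M$, and gives $\mu_n\ge2\pi n\xi$ when $m=M$.

For $m\le M$ we must show that the two squares in (\ref{E2}) can be made to vanish. We adapt the variational method of Jaffe \& Taubes (1980) to the non-local operator $N_m$. They prove that for each $n$ there is a smooth solution $(\phi_0,A_0)$ of $D_+\phi_0=0$ and $B_0=g_1^2(\xi-|\phi_0|^2)$, with $B_0$ positive and exponentially decaying. Put
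\begin{equation}
\phi_+=e^{w/2}\phi_0,\qquad A^1_i=A_{0i}+\tfrac12\epsilon_{ij}\partial_jw .
\end{equation}
Then $D_+\phi_+=0$ and $B=B_0-\frac12\nabla^2w$. The remaining condition $N_mB=P$ becomes
\begin{equation}
-\tfrac12N_m\nabla^2w+|\phi_0|^2(e^w-1)+j=0,\qquad j=\tau^2v^2(m^2-\nabla^2)^{-1}B_0 .
\label{taubes}
\end{equation}
This is the Euler--Lagrange equation of
\begin{equation}
I(w)=\tfrac14\langle\nabla w,N_m\nabla w\rangle+\int\left[|\phi_0|^2(e^w-1-w)+jw\right] .
\end{equation}
On the Sobolev space $H^1(\mathbb R^2)$, Trudinger's inequality gives $e^w-1\in L^2$ and shows that $I$ is finite and differentiable. It is also convex, so it has a minimum if it is coercive.

To check coercivity let $\Gamma=\|\nabla w\|_2^2$ and $S=\int w^2/(1+|w|)$, and let $c$ denote constants independent of $w$. We have $e^w-1-w\ge w^2/(2+2|w|)$ and $N_m\ge g_1^{-2}$. Both $j$ and $\xi-|\phi_0|^2$ lie in $L^{4/3}$, so H\"older's inequality gives
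\begin{equation}
I\ge\frac{\Gamma}{4g_1^2}+\frac{\xi S}2-c\|w\|_4 .
\label{coer}
\end{equation}
The function $\tilde w=\max(|w|-1,0)$ satisfies $\|\tilde w\|_1\le2S$ and $\|w\|_2^2\le2\|\tilde w\|_2^2+4S$. Nash's inequality $\|\tilde w\|_2^2\le c\|\tilde w\|_1\|\nabla\tilde w\|_2$ then gives
\begin{equation}
\|w\|_2^2\le cS(1+\sqrt\Gamma) .
\label{nash}
\end{equation}
Ladyzhenskaya's inequality $\|w\|_4^2\le c\|w\|_2\|\nabla w\|_2$ now yields $\|w\|_4\le c(1+S+\Gamma)^{5/8}$. By (\ref{coer}), an upper bound on $I$ bounds $S+\Gamma$, and by (\ref{nash}) it bounds the $H^1$ norm. Hence a minimiser exists. It solves (\ref{taubes}), and it lies in $H^2$ because $N_m^{-1}$ is bounded.

For this solution $B\not\equiv0$, since $N_mB=P$ and $P=\xi$ at the zeros of $\phi_0$. We approximate $w$ in $H^2$ by smooth functions of compact support. This gives admissible configurations with $D_+\phi_+=0$ whose $B$ and $P$ converge in $L^2$. Passing to the limit in (\ref{E2}),
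\begin{equation}
\mu_n\le2\pi n\xi-\frac{\tau^2v^2}2\int\frac{d^2k}{(2\pi)^2}\,\frac{(M^2-m^2)\,|B(k)|^2}{(k^2+m^2)(k^2+M^2)} .
\end{equation}
This proves the equality for $m=M$ and the strict inequality in (\ref{tri}).

It remains to prove the lower bound for $m<M$. The function $\ln(1+g_1^2\tau^2v^2/t)$ is convex in $t$, so $N_M/N_m$ increases with $k^2$. Its minimum is $N_M(0)/N_m(0)=\beta<1$. The last two terms of (\ref{E1}) therefore add up to at least $\sqrt\beta\,\langle B,P\rangle$, and (\ref{bog}) gives $E\ge2\pi n\xi\sqrt\beta$. Finally, the lowest energy density at $\phi_+=0$ is $V_c=\xi^2/2N_m(0)$, while $\hat g^{-2}=N_M(0)$. The tube (\ref{tube}) thus has tension $2\pi n\xi\sqrt\beta+O(\sqrt n)$, which gives the stated limit.

\section{Conclusions}

A bound of BPS type on the deficit angle survives moduli stabilisation, once the Fayet--Iliopoulos term is replaced by $\xi_*$. In D-term inflation $\xi_*$ is the minimum of $\sqrt{2V_{\rm inf}}/g$. The moduli therefore cannot make the strings light while leaving this ratio high. The constant is optimal for neutral moduli and very nearly so in the model of Brax et al. (2007). The expectation that the tension lies below $2\pi|n|\xi$ is correct for a light modulus, but fails when the modulus is heavier than the Green--Schwarz vector.

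These results are classical, and loop corrections have not been included. The lower bound includes gravity, whereas the upper bounds are for flat space. The criterion $m<M$ has been proved for the quadratic moduli sector (\ref{quad}). We have not determined the sign of the correction in the full model, or the exact tension at $n=1$.

\end{document}
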